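\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper, left=3cm, right=3cm, top=3cm, bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\begin{document}
\begin{center}
{\Large \bf A short proof of the stabilizing effect of large average velocity
in the forced Burgers and Navier--Stokes equations}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorems of Cyranka and Zgliczy\'nski on the
Burgers and Navier--Stokes equations on a torus with a time-dependent forcing of
arbitrary size. If the average velocity is large and non-resonant, then there is
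an eternal solution close to this average. It attracts exponentially all
solutions in dimensions one and two, and all nearby solutions in dimension
three. The proof is the same for the three equations. It consists of one
integration by parts, one contraction in a space of absolutely convergent
Fourier series, and the classical energy inequality. It also gives the
dependence on the viscosity that Cyranka and Zgliczy\'nski asked for.
\end{abstract}

\section{Introduction}

Consider on the torus $\T_d=(\R/2\pi\Z)^d$ the equation
\begin{equation}
  u_t+(u\cdot\nabla)u=\nu\Delta u-\nabla p+f(t,x), \qquad u(t,x)\in\R^d,
  \label{eq:pde}
\end{equation}
with viscosity $\nu>0$. For $d=1$ we put $p=0$, and (\ref{eq:pde}) is the viscous
Burgers equation. For $d=2,3$ we add the condition $\operatorname{div}u=0$, and
(\ref{eq:pde}) is the Navier--Stokes system. The forcing is smooth and has zero
average in $x$, so the average velocity
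\[
  \alpha=\frac{1}{(2\pi)^d}\int_{\T_d}u(t,x)\,dx
\]
does not depend on time.

Cyranka and Zgliczy\'nski \cite{CZ} proved that a large $\alpha$ stabilizes
(\ref{eq:pde}), however large $f$ may be. For the Burgers equation they found an
\emph{eternal} solution, that is, one defined for all $t\in\R$, which has the
form $\alpha+\Oh(1/|\alpha|)$ and attracts exponentially all solutions with
average $\alpha$ \cite[Theorems 6.5, 6.6]{CZ}. For the Navier--Stokes system and
a non-resonant direction of $\alpha$ they found an eternal solution whose
distance from $\alpha$ tends to zero as $|\alpha|\to\infty$. It is globally
attracting for $d=2$ and locally attracting for $d=3$ \cite[Theorem 7.11]{CZ}.
Our goal is a short proof of all these statements.

The idea is to stay in the original coordinate frame and to keep the transport
by $\alpha$ in the linear part of the equation. The $k$-th Fourier mode of
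$u-\alpha$ then relaxes at the complex rate
\[
  \lambda_k=\nu|k|^2+i\,\alpha\cdot k .
\]
Its linear response to the forcing is of order $1/|\lambda_k|$, which is small
when $|\alpha\cdot k|$ is large. The estimate of the nonlinear term uses only
$\operatorname{Re}\lambda_k$, so it does not depend on $\alpha$. We are therefore
left with a problem with small data. Small divisors do not appear, because
$|\lambda_k|\geq\nu$.

The proof in \cite{CZ} passes to a moving frame and applies an averaging lemma
to Galerkin projections. It relies on self-consistent bounds, absorbing sets and
logarithmic norms, and each equation is treated separately. The shortest earlier
argument for the Navier--Stokes system that we know of is due to Cyranka, Mucha,
Titi and Zgliczy\'nski \cite{CMTZ}. It covers stationary forcings with $\alpha$
along a coordinate axis, and forcings of the form $f(x)\sin\Omega t$. There a
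time primitive of the forcing is subtracted, and a small periodic solution is
obtained from maximal $L^p$ regularity, parabolic embedding theorems and the
Schauder theorem, by different arguments for $d=2$ and $d=3$. We replace this
construction by Lemmas~\ref{lem:linear} and~\ref{lem:contraction}, which need
neither compactness nor parabolic regularity theory and allow general
dependence on time. The paper \cite{CMTZ} also deals with the damped Euler system
and with Leray--Hopf solutions, which we do not consider. For the Burgers
equation a globally attracting solution exists for every $\alpha$; see
\cite{JKM,KZ} and, for the exponential rate, \cite{DS}. The proof in \cite{DS}
rests on the maximum principle and the Harnack inequality, so it is specific to
scalar equations.

Our tools are of a standard kind. The plan of constructing a small solution first
and then proving global attraction by the energy method is taken from
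\cite[Section 7.6]{CZ} and \cite{CMTZ}, and the energy criterion itself goes back
to Serrin \cite{S}. The smallness of the linear response to an oscillating force
is used in averaging theory, for example in \cite{CPV}. Contractions in norms
defined by the moduli of Fourier coefficients are familiar from
\cite{LS,LL,ALN}, and the Duhamel integral from $-\infty$ is used in \cite{KN}.
The splitting of the convolution in Lemma~\ref{lem:contraction} is as in
\cite{MS}. What we add is the observation that these tools, applied with the
complex rates $\lambda_k$, yield the main theorems of \cite{CZ} in full. No
lemma from the papers just mentioned is used in the proof.

Section~\ref{sec:estimates} contains three estimates. In
Section~\ref{sec:orbit} we combine them into a criterion for the existence of
an attracting orbit. The criterion is checked for the Burgers equation in
Section~\ref{sec:burgers} and for the Navier--Stokes system in
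Section~\ref{sec:ns}. The main results are Theorems~\ref{thm:burgers}
and~\ref{thm:ns}.

\subsection{Notation}

For $g:\T_d\to\R^d$ we write $g(x)=\sum_{k\in\Z^d}g_ke^{ik\cdot x}$. The product
$k\cdot z=\sum_l k_lz_l$ is bilinear, and $|\cdot|$ is the Euclidean norm.
From now on integrals over $\T_d$ are taken with respect to the normalized
measure. We set
\[
  \|g\|=\Big(\sum_k|g_k|^2\Big)^{1/2},\qquad |g|_W=\sum_k|g_k| .
\]
Thus $\|g\|$ is the $L^2$ norm, and $\|g\|\leq\sup_x|g(x)|\leq|g|_W$.

By $H_\alpha$ we denote the phase space used in \cite{CZ}. It consists of the
real fields $g$ with $g_0=\alpha$ and $|g_k|=\Oh(|k|^{-d-3})$, which are
divergence free if $d\geq2$.

Throughout the paper we make the assumption of \cite{CZ} on the forcing: $f$ is
real, $f_0\equiv0$, the coefficients $f_k(t)$ are differentiable, and
\begin{equation}
  A_k=\sup_{t\in\R}|f_k(t)|,\quad B_k=\sup_{t\in\R}|f_k'(t)|
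  \quad\text{are $\Oh(|k|^{-m})$ for every $m$.}
  \label{eq:forcing}
\end{equation}

By a \emph{solution} on an interval $I$ we mean a strong solution:
$u\in L^2_{\rm loc}(I;H^2)$, $u_t\in L^2_{\rm loc}(I;L^2)$, and (\ref{eq:pde})
holds almost everywhere, with a periodic pressure if $d\geq2$. This class
contains the orbits considered in \cite{CZ}. It is classical that for $d=1,2$
every initial condition in $H^1$, divergence free if $d=2$, generates a unique
solution on $[t_0,\infty)$. See \cite[Theorem 2.1]{DS} for $d=1$, and
\cite[Section 3]{T} for $d=2$ and $\alpha=0$, to which the general case reduces
by a Galilean transformation. None of our estimates depends on this fact. It
serves only to guarantee that for $d\leq2$ every point of $H_\alpha$ has a
forward orbit.

\section{Basic estimates}
\label{sec:estimates}

\subsection{The problem in the Fourier domain}

For $d=1$ let $\kappa=1/2$ and let $\Pi_k$ be the identity. For $d=2,3$ let
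$\kappa=1$ and let $\Pi_k$ be the orthogonal projection of $\C^d$ onto
$\{z: k\cdot z=0\}$. Put $u=\alpha+v$, so that $v_0=0$. In both cases
$(v\cdot\nabla)v=\kappa\operatorname{div}(v\otimes v)$, hence (\ref{eq:pde})
becomes
\begin{equation}
  v_k'+\lambda_kv_k=\Pi_kf_k+N_k(v,v),\qquad k\neq0,
  \label{eq:modes}
\end{equation}
where
\[
  \lambda_k=\nu|k|^2+i\,\alpha\cdot k,\qquad
  N_k(v,w)=-i\kappa\,\Pi_k\sum_{j}(k\cdot v_j)\,w_{k-j}.
\]

\begin{definition}
Let $I=\R$ or $I=[t_0,\infty)$. By $X(I)$ we denote the real Banach space of
sequences $v=(v_k)_{k\neq0}$ of continuous functions $v_k:I\to\C^d$ such that
$v_{-k}=\overline{v_k}$, $\Pi_kv_k=v_k$ and
\[
  \|v\|_X=\sum_{k\neq0}\ \sup_{t\in I}|v_k(t)|<\infty .
\]
We identify $v$ with the sum of its Fourier series and put $v_0=0$.
\end{definition}

Suppose that $v\in X(I)$ satisfies (\ref{eq:modes}) and that
$\sup_I|v_k|=\Oh(|k|^{-d-3})$. Then $u=\alpha+v$ is a classical solution of
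(\ref{eq:pde}) with values in $H_\alpha$. Indeed, the series for $v$, $\nabla v$
and $\nabla^2v$ converge absolutely and uniformly, and by (\ref{eq:modes}) so
does the series for $v_t$. The terms removed by $\Pi_k$ are parallel to $k$, so
they add up to a gradient, which is $\nabla p$.

Since $\operatorname{Re}\lambda_k=\nu|k|^2$, for every bounded $g$ and
$-\infty\leq\tau\leq t$ we have
\begin{equation}
  \left|\int_\tau^te^{-\lambda_k(t-s)}g(s)\,ds\right|
  \leq\frac{\sup|g|}{\nu|k|^2}.
  \label{eq:duhamel}
\end{equation}

\subsection{The linear equation}

The following quantity measures the effective size of the forcing:
\begin{equation}
  \eps(\alpha)=\sum_{k\neq0}\frac{A_k+B_k/\nu}{|\nu|k|^2+i\,\alpha\cdot k|}.
  \label{eq:eps}
\end{equation}
It is finite by (\ref{eq:forcing}).

\begin{lemma}
\label{lem:linear}
The equations $z_k'+\lambda_kz_k=\Pi_kf_k$, $k\neq0$, have a solution
$z\in X(\R)$ such that $\|z\|_X\leq\eps(\alpha)$ and
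$\sup_\R|z_k|=\Oh(|k|^{-m})$ for every $m$.
\end{lemma}
\pf We define $z_k$ by the Duhamel formula and integrate by parts:
\[
  z_k(t)=\Pi_k\int_{-\infty}^te^{-\lambda_k(t-s)}f_k(s)\,ds
  =\frac{1}{\lambda_k}\,\Pi_k\left(f_k(t)
     -\int_{-\infty}^te^{-\lambda_k(t-s)}f_k'(s)\,ds\right).
\]
By (\ref{eq:duhamel}) we get $\sup_\R|z_k|\leq(A_k+B_k/\nu)/|\lambda_k|$, which
gives both estimates. Finally $z_{-k}=\overline{z_k}$, because
$\lambda_{-k}=\overline{\lambda_k}$ and $f$ is real.
\qed

\subsection{The nonlinear equation}

Let $\tau=\inf I$. For $v,w\in X(I)$ we put
\[
  Q_k(v,w)(t)=\int_\tau^te^{-\lambda_k(t-s)}N_k(v(s),w(s))\,ds .
\]
If $y_k'+\lambda_ky_k=\Pi_kf_k$ for all $k\neq0$ and $v=y+Q(v,v)$, then
differentiation shows that $v$ satisfies (\ref{eq:modes}).

\begin{lemma}
\label{lem:contraction}
Let $y\in X(I)$ and $\rho=\|y\|_X<\nu/4$. Then there is $v\in X(I)$ such that
\[
  v=y+Q(v,v),\qquad\|v\|_X\leq2\rho .
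\]
Moreover, for each $m\in\mathbb{N}$, if $\sup_I|y_k|=\Oh(|k|^{-m})$, then
$\sup_I|v_k|=\Oh(|k|^{-m})$.
\end{lemma}
\pf For $v,w\in X(I)$ write $V_k=\sup_I|v_k|$ and $W_k=\sup_I|w_k|$. The series
defining $N_k(v,w)$ converges uniformly, and
$|N_k(v,w)|\leq|k|\sum_jV_jW_{k-j}$. By (\ref{eq:duhamel}),
\begin{equation}
  \sup_I|Q_k(v,w)|\leq\frac{1}{\nu|k|}\sum_jV_jW_{k-j}.
  \label{eq:Qk}
\end{equation}
Also $Q_{-k}=\overline{Q_k}$ and $\Pi_kQ_k=Q_k$. Summing over $k$, we see that
$Q$ is a bilinear map into $X(I)$ with
\[
  \|Q(v,w)\|_X\leq\frac1\nu\,\|v\|_X\|w\|_X .
\]
On the closed ball $\|v\|_X\leq2\rho$ the map $v\mapsto y+Q(v,v)$ is therefore
bounded by $\rho+4\rho^2/\nu\leq2\rho$ and has Lipschitz constant at most
$4\rho/\nu<1$. By the Banach theorem it has a fixed point $v$ in this ball.

In each product $V_jV_{k-j}$ one of the two indices has length at least $|k|/2$.
Since $2\|v\|_X<\nu$, estimate (\ref{eq:Qk}) gives
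\[
  V_k\leq\sup_I|y_k|+\frac{1}{|k|}\sup_{|j|\geq|k|/2}V_j .
\]
So for an integer $n<m$ the bound $V_k=\Oh(|k|^{-n})$ implies
$V_k=\Oh(|k|^{-n-1})$. Starting from $n=0$ we reach the exponent $m$.
\qed

\subsection{The difference of two solutions}

\begin{lemma}
\label{lem:energy}
Let $u$ and $\bar u$ be solutions of (\ref{eq:pde}) on $[t_0,T)$, $T\leq\infty$,
with the same average $\alpha$. If $|\bar u(t,x)-\alpha|\leq\delta<\nu$
everywhere, then
\[
  \|u(t)-\bar u(t)\|\leq e^{-(\nu-\delta)(t-t_0)}\|u(t_0)-\bar u(t_0)\|,
  \qquad t\in[t_0,T).
\]
\end{lemma}
\pf Let $w=u-\bar u$ and $\bar v=\bar u-\alpha$. The difference
$D=(u\cdot\nabla)u-(\bar u\cdot\nabla)\bar u$ equals
\[
  \partial_x\big(\alpha w+\bar vw+w^2/2\big)\quad\text{if }d=1,\qquad
  (u\cdot\nabla)w+(w\cdot\nabla)\bar v\quad\text{if }d=2,3.
\]
We integrate by parts, using $\operatorname{div}u=\operatorname{div}w=0$ in the
second case. This is legitimate because $H^2\subset L^\infty$ for $d\leq3$.
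In both cases we obtain $\int D\cdot w=-\int\bar v\cdot(w\cdot\nabla)w$, and the
pressure gradients are orthogonal to $w$. Hence for almost all $t$
\[
  \frac12\frac{d}{dt}\|w\|^2+\nu\|\nabla w\|^2
  =\int_{\T_d}\bar v\cdot(w\cdot\nabla)w\leq\delta\,\|w\|\,\|\nabla w\| .
\]
As $w$ has zero average, $\|w\|\leq\|\nabla w\|$. It follows that
$\frac{d}{dt}\|w\|^2\leq-2(\nu-\delta)\|w\|^2$, and we integrate this
inequality.
\qed

\section{Lemma on the existence of an attracting orbit}
\label{sec:orbit}

\begin{lemma}
\label{lem:orbit}
Let $d\in\{1,2,3\}$ and assume that $\eps=\eps(\alpha)<\nu/16$. Then the
following holds.
\begin{enumerate}
\item[(i)] Equation (\ref{eq:pde}) has an eternal solution
  $\bar u:\R\to H_\alpha$, which is $C^\infty$ in $x$ and satisfies
  \[
    \sup_{t\in\R}|\bar u(t)-\alpha|_W\leq2\eps<\nu/8 .
  \]
\item[(ii)] Every solution $u$ on $[t_0,\infty)$ with average $\alpha$ satisfies
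  \begin{equation}
    \|u(t)-\bar u(t)\|\leq e^{-7\nu(t-t_0)/8}\,\|u(t_0)-\bar u(t_0)\|,
    \qquad t\geq t_0 .
    \label{eq:attraction}
  \end{equation}
  There is no other eternal solution with average $\alpha$ that is bounded in
  $L^2$.
\item[(iii)] For every $t_0\in\R$ and every $g$ in the ball
  \[
    U_\alpha=\{g\in H_\alpha:\ |g-\alpha|_W<\nu/8\}
  \]
  there is a unique solution $u$ on $[t_0,\infty)$ with $u(t_0)=g$. It stays in
  $H_\alpha$.
\end{enumerate}
\end{lemma}
\pf (i) Take $z$ from Lemma~\ref{lem:linear} and apply
Lemma~\ref{lem:contraction} with $I=\R$ and $y=z$. The fixed point $\bar v$
satisfies (\ref{eq:modes}) and $\|\bar v\|_X\leq2\eps$, and $\sup_\R|\bar v_k|$
decays faster than any power of $|k|$. We put $\bar u=\alpha+\bar v$.

(ii) Lemma~\ref{lem:energy} with $\delta=\nu/8$ gives (\ref{eq:attraction}). If
$u$ is eternal and bounded, we let $t_0\to-\infty$ and get $u=\bar u$.

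(iii) On $I=[t_0,\infty)$ put
\[
  y_k(t)=z_k(t)+e^{-\lambda_k(t-t_0)}\big(g_k-z_k(t_0)\big),\qquad k\neq0 .
\]
Then $y_k'+\lambda_ky_k=\Pi_kf_k$, $y(t_0)=g-\alpha$,
$\sup_I|y_k|=\Oh(|k|^{-d-3})$ and $\|y\|_X\leq2\eps+|g-\alpha|_W<\nu/4$.
Lemma~\ref{lem:contraction} gives a solution $u=\alpha+v$ with values in
$H_\alpha$. We have $u(t_0)=g$, because $Q(v,v)$ vanishes at $t_0$. Since
$|u-\alpha|\leq\nu/2$, uniqueness follows from Lemma~\ref{lem:energy} with $u$ in
the role of $\bar u$.
\qed

\medskip
By (i), the set $U_\alpha$ contains the ball in $H_\alpha$ of radius
$\nu/8-2\eps$, in the norm $|\cdot|_W$, around each point $\bar u(t_0)$. Thus
(ii) and (iii) together say that $\bar u$ is locally attracting. The basins in
\cite{CZ} consist of fields with $|g_k|\leq C|k|^{-s}$, where $s\geq d+3$, and
with $\|g-\alpha\|$ small enough. Such fields also lie in $U_\alpha$, because
$\sum_{k\neq0}\min(C|k|^{-s},r)\to0$ as $r\to0$.

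It remains to check that $\eps(\alpha)$ is small.

\section{Burgers equation with large average velocity}
\label{sec:burgers}

\subsection{Main theorem for the Burgers equation}

\begin{theorem}
\label{thm:burgers}
Let $d=1$ and assume (\ref{eq:forcing}). Fix $s\geq1$ and put
\[
  A=\sup_{k\neq0}|k|^sA_k,\qquad B=\sup_{k\neq0}|k|^sB_k,\qquad M=A+B/\nu .
\]
If $\sqrt{\nu^2+\alpha^2}>64M/\nu$, in particular if $|\alpha|>64M/\nu$, then
\begin{itemize}
\item there is a bounded eternal solution $\bar u:\R\to H_\alpha$ of
  (\ref{eq:pde}),
\item for all $t\in\R$ we have
  \begin{equation}
    |\bar u(t)-\alpha|_W\leq\frac{8(A+B/\nu)}{\sqrt{\nu^2+\alpha^2}}
    \leq\frac{8A}{|\alpha|}+\frac{8B}{\nu|\alpha|}
    \label{eq:size}
  \end{equation}
  (the second inequality for $\alpha\neq0$),
\item $\bar u$ attracts exponentially all orbits in $H_\alpha$, as in
  (\ref{eq:attraction}).
\end{itemize}
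\end{theorem}
\pf For $d=1$ we have $|\lambda_k|\geq|k|\sqrt{\nu^2+\alpha^2}$. Therefore
\[
  \eps(\alpha)\leq\frac{M}{\sqrt{\nu^2+\alpha^2}}\sum_{k\neq0}\frac1{k^2}
  \leq\frac{4M}{\sqrt{\nu^2+\alpha^2}}<\frac{\nu}{16},
\]
and Lemma~\ref{lem:orbit} applies.
\qed

\medskip
For $s>5$ this contains \cite[Theorem 6.6]{CZ}. The passage to the moving frame,
$a(t,x)=u(t,x+\alpha t)-\alpha$, multiplies the coefficients with $k\neq0$ by
$e^{ik\alpha t}$ and so preserves our norms. Hence \cite[Theorem 6.5]{CZ}
follows as well.

\subsection{Comments on the dependence on the viscosity}

The bound obtained in \cite{CZ} is
$\Oh(A/|\alpha|)+\Oh((A+B)/(\nu|\alpha|))$. Its first term does not tend to zero
as $\nu\to\infty$. In \cite[Section 6.2]{CZ} it is asked whether the bound can be
improved to match the model equation $z'=-\nu z+e^{i\alpha t}$, whose attracting
solution has modulus $(\nu^2+\alpha^2)^{-1/2}$. The first inequality in
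(\ref{eq:size}) gives a positive answer. The gain comes from
Lemma~\ref{lem:linear}, where the damping and the oscillation are integrated
together, as one exponential.

\section{Navier--Stokes equations with large average velocity}
\label{sec:ns}

\subsection{Main theorem for the Navier--Stokes equations}

\begin{theorem}
\label{thm:ns}
Let $d\in\{2,3\}$, assume (\ref{eq:forcing}), and let
$J\subset\Z^d\setminus\{0\}$ be a finite or infinite set such that $f_k\equiv0$
for $k\notin J$. Let $\alpha=R\theta$, where the unit vector $\theta$ satisfies
the non-resonance condition
\begin{equation}
  \theta\cdot k\neq0,\qquad k\in J .
  \label{eq:nonres}
\end{equation}
More generally, let $\alpha=\alpha(R)$ be any family of vectors such that
\begin{equation}
  \lim_{R\to\infty}|\alpha(R)\cdot k|=\infty\qquad\text{for each }k\in J .
  \label{eq:limit}
\end{equation}
Then for all sufficiently large $R$
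\begin{itemize}
\item there is a bounded eternal solution $\bar u:\R\to H_\alpha$ of
  (\ref{eq:pde}), and $\sup_{t\in\R}|\bar u(t)-\alpha|_W\to0$ as $R\to\infty$,
\item $\bar u$ is locally attracting: every initial condition in its
  neighbourhood $U_\alpha$ generates a unique solution on $[t_0,\infty)$, and
  this solution satisfies (\ref{eq:attraction}),
\item if $d=2$, then $\bar u$ attracts exponentially all orbits in $H_\alpha$,
  as in (\ref{eq:attraction}).
\end{itemize}
\end{theorem}
\pf Put $c_k=A_k+B_k/\nu$. The $k$-th term of the series (\ref{eq:eps}) vanishes
for $k\notin J$, and tends to zero for $k\in J$ by (\ref{eq:limit}). It is at most
$c_k/\nu$, and $\sum_kc_k<\infty$. By dominated convergence
$\eps(\alpha(R))\to0$, so Lemma~\ref{lem:orbit} applies for large $R$.
\qed

\medskip
For $d=3$ the proof gives slightly more: (\ref{eq:attraction}) holds for every
solution with average $\alpha$ that exists for all $t\geq t_0$, whatever its
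initial size.

\subsection{Comments on the direction of the average velocity}

In the statement of \cite[Theorem 7.11]{CZ} the limit is written simply as
$|\alpha|\to\infty$, under the condition $\alpha\cdot k\neq0$ for $k\in J$. The
introduction of that paper speaks of a generic direction of $\alpha$, and its
proof needs the frequencies $\alpha\cdot k$ to become large. This is the meaning
of (\ref{eq:nonres}) and (\ref{eq:limit}). The limit cannot be taken over all
non-resonant vectors, as the following example shows.

Let $d=2$, $\nu=1$, $f=(\cos x_2,0)$ and $\alpha=(R,1)$. Then $J=\{\pm(0,1)\}$
and $\alpha\cdot k=\pm1$ for $k\in J$. The field
\[
  \bar u=\alpha+\tfrac12(\cos x_2+\sin x_2,\,0)
\]
is a stationary solution with $p=0$, and $|\bar u-\alpha|\leq1/\sqrt2<\nu$. By
Lemma~\ref{lem:energy} with $t_0\to-\infty$, it is the only bounded eternal
solution with average $\alpha$. However, $\|\bar u-\alpha\|=1/2$ for all $R$.

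The introduction of \cite{CZ} also announces the size $\Oh(1/|\alpha|)$ for
generic directions, although Theorem~7.11 there gives no rate. This rate follows
from (\ref{eq:eps}).

\begin{theorem}
In Theorem~\ref{thm:ns} with $\alpha=R\theta$, for almost every unit vector
$\theta$ we have
\[
  \sup_{t\in\R}|\bar u(t)-\alpha|_W=\Oh(1/|\alpha|)\qquad\text{as }R\to\infty .
\]
If $J$ is finite, this holds for every $\theta$ satisfying (\ref{eq:nonres}).
\end{theorem}
\pf Almost every $\theta$ satisfies (\ref{eq:nonres}). For such $\theta$ we have
$\eps(R\theta)\leq K(\theta)/R$, where
$K(\theta)=\sum_{k\in J}c_k/|\theta\cdot k|$. This settles the case of finite
$J$. In general, the subadditivity of the square root, the rotation invariance of
the sphere and (\ref{eq:forcing}) give
\[
  \int_{|\theta|=1}K(\theta)^{1/2}\,d\theta\leq
  \sum_{k\in J}\Big(\frac{c_k}{|k|}\Big)^{1/2}
  \int_{|\theta|=1}|\theta_1|^{-1/2}\,d\theta<\infty .
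\]
Hence $K(\theta)<\infty$ for almost every $\theta$, and we conclude by
Lemma~\ref{lem:orbit}(i).
\qed

\end{document}
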